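\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{On one-sided semisimple extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring extension is left semisimple, in the sense of Hirata and Sugano,
if every left module over the larger ring is projective relative to the
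smaller one. It is shown that this property is not left-right
symmetric. For a class of extensions containing many idealizers, left
semisimplicity is equivalent to the purity of a single exact sequence,
and right semisimplicity to its splitting. This gives counterexamples
among semiprimary hereditary rings and among von Neumann regular rings,
as well as a coring which is relatively cosemisimple on one side only.
\end{abstract}

\section{Introduction}
By the Wedderburn--Artin theorem, if all short exact sequences of left
modules over a ring split, then so do all short exact sequences of
right modules. Hochschild's relative homological algebra \cite{Hoc}
has a counterpart of this splitting condition. A ring extension
$B\subseteq A$ is {\em left semisimple} if every short exact sequence
of left $A$-modules which splits over $B$ also splits over $A$, that
is, if Maschke's theorem holds for left modules. The notion was
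introduced by Hattori \cite{Hat} for algebras over a commutative ring
and by Hirata and Sugano \cite{HirSug} for arbitrary extensions. Its
categorical form is the notion of a Maschke functor \cite{CaeMil}.

Separable extensions are semisimple on both sides \cite{HirSug}. If $B$
is a semisimple ring, then the condition on either side says that $A$
is a semisimple ring. As far as we know, it has remained undecided
whether the two sides agree in general. The rings with different left
and right global dimensions found by Kaplansky \cite{Kap}, Small
\cite{Sma} and Jategaonkar \cite{Jat} do not answer this question,
since an absolute global dimension cannot vanish on one side only.

Here we answer the question in the negative. For any field $k$, the
extension
$$
\mat{k}{k[t]}{0}{k}\subseteq\mat{k(t)}{k(t)}{0}{k}
$$
is left but not right semisimple. Both rings are semiprimary, so
Auslander's theorem on the equality of the two global dimensions of a
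semiprimary ring \cite{Aus} has no relative version, even in dimension
zero. In a second example $A$ and $B$ are isomorphic von Neumann
regular algebras, and $A$ is a finitely generated projective right
$B$-module. The Sweedler coring of this extension is relatively
cosemisimple on the right only, whereas absolute cosemisimplicity of
corings is symmetric \cite{KaoGomLob}. Both examples are subidealizers
$k+K$ of a right ideal $K$ of $A$. The construction is a variant of
Robson's \cite{Rob}, in which $AK=A$ and the inclusion is a ring
epimorphism. We require only that $A/AK$ be semisimple.

Section~2 contains criteria for left and for right semisimplicity of
extensions which are close to ring epimorphisms. Section~3 applies them
to the two examples and to corings, and ends with the cases that we
leave open.
\medskip

\noindent{\bf Notation and preliminaries.} All rings have an identity,
which is shared by subrings. A semisimple ring is understood to be
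artinian, and $k$ is a field.

Fix a ring extension $B\subseteq A$, and let $\Omega$ be the kernel of
the multiplication map $\mu:A\ot_BA\to A$. The sequence of
$(A,A)$-bimodules $0\to\Omega\to A\ot_BA\to A\to0$ splits as a sequence
of left modules and as a sequence of right modules. Hence a left
$A$-module $M$ and a right $A$-module $X$ give natural exact sequences
\begin{align*}
\cL(M):\qquad&0\to\Omega\ot_AM\to A\ot_BM\to M\to0,\\
\cR(X):\qquad&0\to X\ot_A\Omega\to X\ot_BA\to X\to0,
\end{align*}
which split over $B$. As complexes,
\begin{equation}\label{eq.swap}
\cR(X)\ot_AM\cong X\ot_A\cL(M).
\end{equation}

The module $M$ (resp.\ $X$) is {\em relatively projective} if $\cL(M)$
(resp.\ $\cR(X)$) splits over $A$. Equivalently, maps out of it lift
along all epimorphisms of $A$-modules which split over $B$. Modules
induced from $B$ are relatively projective, and so are direct sums and
direct summands of relatively projective modules \cite{Hoc}. Thus the
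extension is left (resp.\ right) semisimple if and only if all left
(resp.\ right) $A$-modules are relatively projective, i.e., the
relative global dimension on that side is $0$. The right relative
global dimension is at most $1$ if and only if $X\ot_A\Omega$ is
relatively projective for every $X$.

A short exact sequence of right $A$-modules is {\em pure} if it stays
exact after tensoring with any left $A$-module. This holds if and only
if every map from a finitely presented module to its last term lifts to
the middle term \cite[Theorem~4.89]{Lam}.

\section{Semisimplicity of almost epic extensions}
Left semisimplicity always has the following consequence for right
modules.

\begin{lemma}\label{lem.pure}
If $B\subseteq A$ is left semisimple, then $\cR(X)$ is pure for every
right $A$-module $X$. In particular, every finitely presented right
$A$-module is relatively projective.
\end{lemma}
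\begin{proof}
Every sequence $\cL(M)$ splits, so $\cR(X)\ot_AM$ is exact by
\eqref{eq.swap}. A pure sequence with finitely presented last term
splits.
\end{proof}

We now single out extensions for which there is a converse to
Lemma~\ref{lem.pure}. Recall that the inclusion $B\subseteq A$ is an
epimorphism of rings if and only if $\Omega=0$.

\begin{definition}\label{def.epic}
Let $I$ be an ideal of $A$. The extension $B\subseteq A$ is {\em almost
epic with respect to $I$} if $I\Omega=0$ and the ring $\Ab=A/I$ is
semisimple.
\end{definition}

No condition is imposed on $\Omega I$, and this is the source of the
asymmetry. Such extensions are easy to produce from one-sided ideals.

\begin{example}\label{ex.ideal}
Suppose that $B$ contains a right ideal $K$ of $A$ such that the ring
$A/AK$ is semisimple. Then $B\subseteq A$ is almost epic with respect
to $AK$.
\end{example}
\begin{proof}
For $x\in K$ and $a,a'\in A$ we have $xa\in B$, so that
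$xa\ot a'=1\ot xaa'$. Therefore $x\omega=1\ot x\mu(\omega)=0$ for all
$\omega\in\Omega$.
\end{proof}

In the situation of Definition~\ref{def.epic} we have
$\Ab\ot_A\Omega\cong\Omega$. So $\cR(\Ab)$ is a sequence of
$(\Ab,A)$-bimodules
$$
0\longrightarrow\Omega\longrightarrow Y
\stackrel{\pi}{\longrightarrow}\Ab\longrightarrow0,
\qquad Y=\Ab\ot_BA.
$$
This one sequence decides semisimplicity on both sides.

\begin{theorem}\label{thm.main}
Let $B\subseteq A$ be almost epic with respect to $I$.
\begin{enumerate}[(1)]
\item The following statements are equivalent.
\begin{enumerate}[(a)]
\item The extension is left semisimple.
\item $\cR(\Ab)$ is a pure sequence of right $A$-modules.
\item For every finite set $\Phi\subseteq I$ there is $y\in Y$ with
$\pi(y)=1$ and $y\Phi=0$.
\end{enumerate}
\item The following statements are equivalent.
\begin{enumerate}[(a)]
\item The extension is right semisimple.
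\item $\cR(\Ab)$ is a split sequence of right $A$-modules.
\item There is $y\in Y$ with $\pi(y)=1$ and $yI=0$.
\end{enumerate}
\item If the extension is left semisimple, then its right relative
global dimension is at most $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The implication $(a)\Rightarrow(b)$ is a case of
Lemma~\ref{lem.pure}. Assume $(b)$, and let $M$ be a left $A$-module.
The first map of $\cR(\Ab)\ot_AM$ is the composite
$$
\Omega\ot_AM\stackrel{j}{\longrightarrow}A\ot_BM
\stackrel{q}{\longrightarrow}\Ab\ot_BM,
$$
where $j$ is the first map of $\cL(M)$ and $q$ is the canonical
surjection. By purity, $qj$ is injective. It is a map of left modules
over the semisimple ring $\Ab$, so it has an $\Ab$-linear retraction
$r$. Then $rq$ is an $A$-linear retraction of $j$. Thus $\cL(M)$
splits, which proves $(a)$.

Statement $(c)$ says that for each finite $\Phi\subseteq I$ the
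canonical map $A/\Phi A\to\Ab$ lifts along $\pi$. The modules
$A/\Phi A$ are finitely presented, so $(b)$ implies $(c)$. Their direct
limit is $\Ab$, so every map from a finitely presented right module to
$\Ab$ factors through one of them. Hence $(c)$ implies $(b)$.

(2) The implication $(a)\Rightarrow(b)$ holds by definition. Statements
$(b)$ and $(c)$ are equivalent, because right $A$-linear maps
$\Ab\to Y$ correspond to elements of $Y$ annihilated by $I$.

For a right $A$-module $X$ write $\Xb=X/XI$, and let $p_X:X\to\Xb$ be
the projection. It induces a morphism of exact sequences
$\cR(X)\to\cR(\Xb)$. Since $I\Omega=0$, the component
$X\ot_A\Omega\to\Xb\ot_A\Omega$ is bijective. Therefore $\cR(X)$ is the
pullback of $\cR(\Xb)$ along $p_X$, and it splits whenever $p_X$ lifts
to $\Xb\ot_BA$. As $\cR(\Xb)$ splits over $B$, we obtain:
\begin{itemize}
\item[$(*)$] if $p_X$ factors through a relatively projective module,
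then $X$ is relatively projective.
\end{itemize}
Now assume $(b)$, so that $\Ab$ is relatively projective. Every right
$\Ab$-module is a summand of a direct sum of copies of $\Ab$. Hence
$\Xb$ is relatively projective for every $X$, and $(a)$ follows from
$(*)$.

(3) Given $X$, put $T=X\ot_A\Omega$ and $Z=X\ot_BA$. The inclusion
$T\to Z$ is pure by Lemma~\ref{lem.pure}. Tensoring with $\Ab$ shows
that $\overline T\to\overline Z$ is injective, so it has an
$\Ab$-linear retraction $s$. Then $p_T$ equals the composite
$$
T\longrightarrow Z\stackrel{p_Z}{\longrightarrow}\overline Z
\stackrel{s}{\longrightarrow}\overline T.
$$
The module $Z$ is induced from $B$, so $T$ is relatively projective by
$(*)$.
\end{proof}

For subidealizers the criteria of Theorem~\ref{thm.main} can be tested
inside $A$.

\begin{corollary}\label{cor.test}
Let $A$ be a $k$-algebra and $K$ a right ideal of $A$. Put $I=AK$ and
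$B=k+K$, and suppose that $A/I$ is a division ring. Then
\begin{enumerate}[(1)]
\item $B\subseteq A$ is left semisimple if and only if for every finite
set $\Phi\subseteq I$ there is $a\in A\setminus I$ with
$a\Phi\subseteq K$.
\item $B\subseteq A$ is right semisimple if and only if there is
$a\in A\setminus I$ with $aI\subseteq K$.
\end{enumerate}
\end{corollary}
\begin{proof}
The extension is almost epic with respect to $I$ by
Example~\ref{ex.ideal}. Since $\Ab K=0$, $B/K\cong k$ and $KA=K$, we
may identify $Y$ with $\Ab\ot_k(A/K)$, and then
$\pi(f\ot(a+K))=f\overline a$.

Let $\Phi$ be any subset of $I$. If $a\notin I$ and $a\Phi\subseteq K$,
then $y=\overline a^{\,-1}\ot(a+K)$ satisfies $\pi(y)=1$ and $y\Phi=0$.
Conversely, suppose that $y$ has these two properties, and write
$y=\sum_if_i\ot(a_i+K)$ with the $f_i\in\Ab$ linearly independent over
$k$. From $y\Phi=0$ we get $a_i\Phi\subseteq K$ for all $i$. From
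$\pi(y)=1$ we get $a_i\notin I$ for some $i$. Both assertions now
follow from Theorem~\ref{thm.main}.
\end{proof}

Theorem~\ref{thm.main} also shows which finiteness conditions an almost
epic counterexample has to avoid.

\begin{corollary}\label{cor.finite}
Let $B\subseteq A$ be almost epic with respect to $I$. If $I$ is
finitely generated as a right ideal, or $A$ is finitely generated as a
left $B$-module, then the extension is left semisimple if and only if
it is right semisimple.
\end{corollary}
\begin{proof}
For $\Phi\subseteq I$ let $Y_\Phi=\{y\in Y\mid y\Phi=0\}$, a left
$\Ab$-submodule of $Y$. By Theorem~\ref{thm.main} it is enough to find
a finite $\Phi$ with $Y_\Phi=Y_I$. In the first case take a set of
generators of $I$. In the second case $Y$ has finite length over $\Ab$,
and we take a finite $\Phi$ for which the length of $Y_\Phi$ is least.
\end{proof}

\section{Extensions and corings which are semisimple on one side}
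By Corollary~\ref{cor.test}, we need a right ideal $K$ such that the
finite subsets of $AK$, but not $AK$ as a whole, can be multiplied into
$K$ by elements outside $AK$. Clearing denominators is the simplest
instance of this.

\begin{theorem}\label{thm.triangular}
Let $k$ be any field, and
$$
A=\mat{k(t)}{k(t)}{0}{k},\qquad B=\mat{k}{k[t]}{0}{k}.
$$
\begin{enumerate}[(1)]
\item The rings $A$ and $B$ are semiprimary and hereditary on both
sides, and $A$ is left artinian.
\item The extension $B\subseteq A$ is left semisimple but not right
semisimple. Its left and right relative global dimensions are $0$ and
$1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In each ring the radical consists of the strictly upper triangular
matrices. Its square is zero, and the factor ring is a product of two
fields. On either side the radical is a direct sum of copies of a
simple projective module, namely the first column or the second row. A
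semiprimary ring with projective radical is hereditary \cite{Aus}.
Finally, $A$ has length $3$ as a left module over itself.

(2) The set $K$ displayed below is a right ideal of $A$, and $B=k+K$.
We have
$$
K=\mat{0}{k[t]}{0}{k},\qquad I=AK=\mat{0}{k(t)}{0}{k},
$$
so $A/I\cong k(t)$ and Corollary~\ref{cor.test} applies.

Let $\Phi\subseteq I$ be finite, and let $0\neq g\in k[t]$ be a common
denominator of the upper right entries of its elements. Then
$a=\mathrm{diag}(g,0)$ lies outside $I$, and $a\Phi\subseteq K$. Hence
the extension is left semisimple.

On the other hand, any $a\in A\setminus I$ has a non-zero upper left
entry $f$, and
$$
a\mat{0}{(tf)^{-1}}{0}{0}=\mat{0}{t^{-1}}{0}{0}\notin K.
$$
Hence the extension is not right semisimple. Its right relative global
dimension is $1$ by Theorem~\ref{thm.main}(3).
\end{proof}

Symmetry is not restored by faithful flatness. Nor can finite
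generation on the left be replaced by finite generation on the right in
Corollary~\ref{cor.finite}. To see this, consider matrices over $k$
with rows and columns indexed by the positive integers, and call such a
matrix {\em finitary} if it has finitely many non-zero entries.

\begin{theorem}\label{thm.regular}
Let $I$ be the set of finitary matrices, and let $K\subseteq I$ consist
of those in which every column has sum zero. Put $A=k1+I$ and $B=k1+K$.
\begin{enumerate}[(1)]
\item The algebras $A$ and $B$ are isomorphic and von Neumann regular.
\item $A$ is faithfully flat over $B$ on both sides, and it is finitely
generated and projective as a right $B$-module.
\item The extension $B\subseteq A$ is left semisimple but not right
semisimple. Its left and right relative global dimensions are $0$ and
$1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e_i$ be the standard column vectors, $e_i^*$ the standard row
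vectors, and $e_{ij}=e_ie_j^*$. Let $W$ be the span of the $e_i^*$, a
right $A$-module. Multiplication on the left by the row
$(1,1,\ldots)$ is a surjective right $A$-linear map $\sigma:I\to W$
with kernel $K$. In particular, $K$ is a right ideal of $A$.

(1) The columns $u_i=e_i-e_{i+1}$ form a basis of the space of finitely
supported columns with sum zero. The rows $w_j=e_1^*+\cdots+e_j^*$ form
a basis of $W$, and $w_ju_i=\delta_{ij}$. Hence the elements
$f_{ij}=u_iw_j$ form a basis of $K$ and multiply as matrix units. So
$1\mapsto1$, $e_{ij}\mapsto f_{ij}$ is an isomorphism $A\to B$. The
algebra $A$ is the union of a chain of subalgebras isomorphic to
$M_n(k)\times k$, and is therefore regular.

(2) All modules over the regular ring $B$ are flat. This applies to $A$
and to $A/B$ on either side, which gives faithful flatness. The map
$\sigma$ identifies $A/B\cong I/K$ with $W$ as a right $B$-module.
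Since $w_jf_{lm}=\delta_{jl}w_m$, the assignment $w_j\mapsto f_{1j}$ is
an isomorphism $W\cong f_{11}B$. Thus $A/B$ is projective, and
$A\cong B\oplus f_{11}B$ as a right $B$-module.

(3) We have $e_{ij}=e_{ii}(e_{ij}-e_{i+1,j})\in AK$. So $AK=I$ and
$A/I\cong k$, and Corollary~\ref{cor.test} applies. If
$\Phi\subseteq I$ is finite, then $a=1-e_{11}-\cdots-e_{nn}$ satisfies
$a\Phi=0$ for large $n$, and $a\notin I$. Hence the extension is left
semisimple. If $a=\lambda1+x$ with $0\neq\lambda\in k$ and $x\in I$,
then $ae_{nn}=\lambda e_{nn}\notin K$ for large $n$. Hence it is not
right semisimple. The last assertion follows from
Theorem~\ref{thm.main}(3).
\end{proof}

In both theorems the simple right module $A/I$ is not relatively
projective, by Theorem~\ref{thm.main}(2). So the examples remain valid
if semisimplicity is defined by means of finitely generated modules
only. By Lemma~\ref{lem.pure}, no finitely presented module could play
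this role.

There is a dual notion for corings (cf.\ \cite{BrzWis}). We call an
$A$-coring $\cC$ {\em right relatively cosemisimple} if, for every
right $\cC$-comodule $N$, the coaction $N\to N\ot_A\cC$ has a
retraction which is a map of comodules. Left relative cosemisimplicity
is defined with left comodules.

Let $\cC=A\ot_BA$ be Sweedler's coring \cite{Swe}. We use faithfully
flat descent in the following form \cite[Theorem~5.6]{Brz}. If $A$ is
faithfully flat as a left $B$-module, then $X\mapsto X\ot_BA$, with the
coaction $x\ot a\mapsto x\ot1\ot a$, is an equivalence from right
$B$-modules to right $\cC$-comodules. The same holds with the sides
exchanged.

\begin{corollary}\label{cor.coring}
For the extension of Theorem~\ref{thm.regular}, the coring $A\ot_BA$ is
right, but not left, relatively cosemisimple.
\end{corollary}
\begin{proof}
The coaction of $X\ot_BA$ is obtained by applying $-\ot_BA$ to the map
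$\eta_X:X\to X\ot_BA$, $x\mapsto x\ot1$. By descent, the coring is
right relatively cosemisimple if and only if $\eta_X$ is a split
monomorphism for every right $B$-module $X$. The corresponding
statement holds on the left.

Since $A/B$ is flat, $\eta_X$ is injective with cokernel $X\ot_B(A/B)$.
The ideal $K$ of $B$ annihilates $A/B$ on the left, so this cokernel is
$(X/XK)\ot_kW$. It is a direct sum of copies of the projective right
$B$-module $W$. Hence $\eta_X$ splits.

If the coring were left relatively cosemisimple, then the inclusion
$B\to A$ would split as a map of left $B$-modules. Then $A$ would
contain a copy of the left module $A/B$, and so an element $a\neq0$
with $Ka=0$. But $Ka=0$ gives $u_1w_ja=0$, that is, $w_ja=0$, for all
$j$. As the $w_j$ span $W$, every row of $a$ is zero, a contradiction.
\end{proof}

\begin{remark}
For an extension which is almost epic with respect to $I$, the results
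above fit into the diagram
$$
\xymatrix{
\mbox{right semisimple}\ar@{<=>}[rr]\ar@{=>}[d]
&&\cR(A/I)\mbox{ splits}\ar@{=>}[d]\\
\mbox{left semisimple}\ar@{<=>}[rr]\ar@{=>}[d]
&&\cR(A/I)\mbox{ is pure}\\
\mbox{right relative global dimension}\leq1&&}
$$
Theorems~\ref{thm.triangular} and~\ref{thm.regular} show that the two
upper vertical arrows cannot be reversed.

Two related questions are not decided here. In neither example is $B$
central in $A$, so the examples do not cover Hattori's case of an
algebra over a commutative ring. We also do not know whether
Theorem~\ref{thm.main}(3) holds for all left semisimple extensions.
\end{remark}

\end{document}
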